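\documentclass[a4paper, reqno]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notations}[theorem]{Notations}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\F{{\mathcal{F}}}
\def\tr{{\mathrm{Tr}\,}}
\def\re{{\mathrm{Re}\,}}
\renewcommand{\i}{\text{\rm i}}

\begin{document}

\title{Sharp exponents for the minorant property of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\leq 5$, we prove that entrywise domination of $n\times n$ matrices implies domination of their Schatten $p$-norms exactly when $p$ is even or $p\geq 2n-2$. In every dimension, we obtain the same range for two classes of matrices and, with no restriction on the matrices, for the $L^p$-norm over the unit sphere. The unrestricted Schatten problem for $n\geq 6$ is not settled here.
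\end{abstract}

\maketitle

\section{Introduction.}

Let $A=(a_{ij})$ and $B=(b_{ij})$ be complex $n\times n$ matrices with $|a_{ij}|\leq b_{ij}$ for all $i,j$. The Schatten $p$-norm has the \emph{minorant property} in dimension $n$ if every such pair satisfies
\begin{equation}
\label{min}
\|A\|_p\leq\|B\|_p .
\end{equation}
Deciding when this happens is the matrix form of the majorant problem of G.~H.~Hardy and J.~E.~Littlewood \cite{HL}. For even $p$, one obtains \eqref{min} by multiplying out $\tr (AA^*)^{p/2}$. For all other $p$, the property fails in large dimensions, as was shown by V.~V.~Peller \cite{Peller} and B.~Simon \cite{Simon}.

M.~D\'echamps-Gondim, F.~Lust-Piquard, and H.~Queff\'elec \cite{DLQ} found counterexamples already in dimension $\lfloor p/2\rfloor+2$. The conjecture arising from their work is that this dimension is the least possible. Equivalently, the minorant property should hold in dimension $n$ if and only if
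\begin{equation}
\label{range}
p\in\{2,4,6,\dots\}\quad\text{or}\quad p\geq 2n-2.
\end{equation}

We prove this conjecture for $n\leq 5$. The cases $n\leq 3$ are elementary, and we claim novelty only for $n=4,5$. For $n\geq 6$ we fall short of the full conjecture. We do, however, establish the range \eqref{range} in all dimensions under either of two additional hypotheses, and unconditionally for a second family of unitarily invariant norms.

The closest earlier positive results known to us concern matrices $A$ with nonnegative entries. S.~Weissenhofer \cite{W} proved \eqref{min} for such $A$ when $p$ exceeds a bound quadratic in $n$. For these matrices, the sufficiency of \eqref{range} follows by differentiation from the theorem of C.~A.~Micchelli and R.~A.~Willoughby \cite{MW} on functions of nonnegative symmetric matrices; see also \cite{GKR}. That argument increases the entries along the segment from $A$ to $B$, and it breaks down when the entries have signs or phases.

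The following conventions remain in force throughout.

\begin{notations}
\label{not}
\begin{enumerate}
\item Let $2\leq n\leq N$ and $0<p<\infty$. A \emph{dominated pair} is a pair $(A,B)$ of complex $n\times N$ matrices with $|a_{ij}|\leq b_{ij}$ for all $i,j$. The singular values of $A$ are $s_1(A)\geq\dots\geq s_n(A)$, and $\|A\|_p^p:=\sum_j s_j(A)^p$.
\item For Hermitian $n\times n$ matrices $L,M$, write $L\prec M$ if $L_{ii}\leq M_{ii}$ for all $i$ and $|L_{ij}|\leq M_{ij}$ for $i\neq j$. Their eigenvalues are $\lambda_1\geq\dots\geq\lambda_n$ and $\mu_1\geq\dots\geq\mu_n$, respectively.
\item Let $\F_n$ be the set of real $f\in C^\infty(\R)$ with $f^{(k)}\geq 0$ for $k=1,\dots,n$.
\end{enumerate}
\end{notations}

We prove three theorems.

\begin{theorem}
\label{thm:five}
Assume Notations \ref{not} and let $n\leq 5$. Then \eqref{min} holds for all dominated pairs if and only if $p$ satisfies \eqref{range}.
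\end{theorem}

In particular, for every $p<10$ that is not even, the least dimension in which the minorant property fails is exactly $\lfloor p/2\rfloor+2$.

\begin{theorem}
\label{thm:all}
Assume Notations \ref{not}, with $n$ arbitrary. If $p$ satisfies \eqref{range}, then \eqref{min} holds for every dominated pair having at least one of the following properties.
\begin{enumerate}
\item[(i)] Every nonzero entry of $A$ satisfies $|\arg a_{ij}|\leq\pi/(2n)$.
\item[(ii)] $\max\{s_2(A),s_2(B)\}^2\leq 2\min_i\sum_j|a_{ij}|^2$.
\end{enumerate}
If $p$ does not satisfy \eqref{range}, then \eqref{min} fails for a dominated pair having both properties.
\end{theorem}

Condition (ii) involves neither the phases of the entries nor the largest singular values, and its constant does not depend on $n$.

\begin{theorem}
\label{thm:sphere}
Assume Notations \ref{not}, with $n$ arbitrary, and let $\sigma$ be the uniform probability measure on the unit sphere of $\C^n$. The inequality
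\begin{equation}
\label{sph}
\int\|A^*u\|^p\,d\sigma(u)\leq\int\|B^*u\|^p\,d\sigma(u)
\end{equation}
holds for all dominated pairs if and only if $p$ satisfies \eqref{range}.
\end{theorem}

The proofs compare $L=AA^*$ with $M=BB^*$. We expand the characteristic polynomial of $L$ in the principal minors of $z-M$ and find that all the coefficients are nonnegative. Each minor contributes a divided difference, and at most $n$ derivatives of the test function occur. This accounts for the exponent $2n-2$ and yields \eqref{sph}. The trace depends on the logarithm of the characteristic polynomial, so for \eqref{min} we also use the fact that the spectral shift function of the pair changes sign at most $n-1$ times.

Several of our tools are classical: the expansion of a determinant over cycles \cite{CDS}, the spectral shift function \cite{Krein}, and interpolation at points of sign change \cite{KS}. The use of Newton's interpolation basis with nodes at the ordered eigenvalues comes from \cite{MW}.

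Section \ref{sec2} contains the trace inequalities for Hermitian matrices. In Section \ref{sec3} we deduce the three theorems and verify that the range is sharp.

\section{Proof of the principal trace inequalities.}
\label{sec2}

We denote by $g[x_1,\dots,x_k]$ the divided difference of $g\in C^\infty(\R)$ at real nodes, which may coincide. The Hermite--Genocchi formula (see \cite{dB}) reads
\begin{equation}
\label{HG}
g[x_1,\dots,x_k]=\frac{1}{(k-1)!}\int g^{(k-1)}(\tau_1x_1+\dots+\tau_kx_k)\,d\tau,
\end{equation}
where $d\tau$ is the uniform probability measure on $\{\tau_j\geq 0,\ \sum_j\tau_j=1\}$. If $H$ is the polynomial of degree less than $k$ that interpolates $g$ at these nodes, then
\begin{equation}
\label{rem}
g(t)-H(t)=g[x_1,\dots,x_k,t]\prod_{j=1}^k(t-x_j).
\end{equation}

For $P(z)=\prod_{j=1}^k(z-x_j)$ and a polynomial $R$ of degree less than $k$, put
\[
\langle g,R/P\rangle:=(gR)[x_1,\dots,x_k].
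\]
When $g$ is a polynomial, this is the integral of $(2\pi\i)^{-1}gR/P$ over a large circle. A smooth function can be approximated by polynomials on a compact interval together with any finite number of derivatives. Hence, for every smooth $g$, the pairing depends only on the rational function $R/P$ and is linear in it.

\begin{lemma}
\label{lem:path}
Let $P_s$, $0\leq s\leq 1$, be monic polynomials of degree $n$ with real roots $x_1(s),\dots,x_n(s)$ and with coefficients of class $C^1$ in $s$. Then, for $f\in C^\infty(\R)$,
\[
\sum_j f(x_j(0))-\sum_j f(x_j(1))=\int_0^1\Big\langle f',\frac{\partial_sP_s}{P_s}\Big\rangle\,ds.
\]
\end{lemma}

\begin{proof}
For a polynomial $f$, integration by parts over a large circle gives
\[
\frac{d}{ds}\sum_jf(x_j(s))
=\frac{1}{2\pi\i}\oint f\,\partial_s\Big(\frac{\partial_zP_s}{P_s}\Big)\,dz
=-\frac{1}{2\pi\i}\oint f'\,\frac{\partial_sP_s}{P_s}\,dz.
\]
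By \eqref{HG}, both sides of the asserted identity are continuous in the $C^n$-norm of $f$ on an interval containing all the roots. The general case follows.
\end{proof}

For an $n\times n$ matrix $X$ and $S\subset\{1,\dots,n\}$, let $P_{X,S}(z)$ be the determinant of $z-X$ with the rows and columns in $S$ deleted. The empty determinant equals $1$, and $P_X:=P_{X,\emptyset}$.

\begin{lemma}
\label{lem:minor}
Let $X$ be Hermitian, $S\neq\emptyset$, and let $R$ be a monic polynomial of degree $d\geq 0$ with real roots. If $g^{(|S|+d-1)}\geq 0$, then
\[
\Big\langle g,\frac{P_{X,S}}{P_XR}\Big\rangle\geq 0.
\]
\end{lemma}

\begin{proof}
For $i\notin T$, the ratio $P_{X,T\cup\{i\}}/P_{X,T}$ is a diagonal entry of the resolvent of a Hermitian matrix. It is therefore a convex combination of functions $(z-x)^{-1}$ with $x\in\R$. Deleting the elements of $S$ one at a time, we write $P_{X,S}/(P_XR)$ as a convex combination of products of $|S|+d$ such functions. Now apply \eqref{HG}.
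\end{proof}

A \emph{cycle} $\gamma$ is a cyclic permutation of a nonempty set $V(\gamma)\subset\{1,\dots,n\}$. Its length is $|V(\gamma)|$, and lengths $1$ and $2$ are allowed. Put
\[
w_X(\gamma):=\prod_{i\in V(\gamma)}X_{i,\gamma(i)}.
\]
If $X$ is Hermitian, then $w_X(\gamma^{-1})=\overline{w_X(\gamma)}$. By the definition of the determinant,
\begin{equation}
\label{det}
P_X(z)=\sum_\Gamma z^{n-|V(\Gamma)|}\prod_{\gamma\in\Gamma}\big(-w_X(\gamma)\big).
\end{equation}
Here $\Gamma$ runs over all families of disjoint cycles, including the empty family, and $V(\Gamma)$ is the union of their vertex sets.

\begin{lemma}
\label{lem:expand}
If $L\prec M$, then
\begin{equation}
\label{expand}
P_L-P_M=\sum_{S\neq\emptyset}\beta_S\,P_{M,S},\qquad \beta_S\geq 0.
\end{equation}
If, in addition, $w_L(\gamma)=w_M(\gamma)$ for all cycles of length at most $k$, then $\beta_S=0$ for $|S|\leq k$.
\end{lemma}

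\begin{proof}
In \eqref{det} with $X=L$, substitute $-w_L=(w_M-w_L)-w_M$ and multiply out. Fix the family $\Gamma$ of cycles from which the first summand is taken. The sum over the remaining cycles equals $P_{M,V(\Gamma)}$. This gives \eqref{expand} with
\[
\beta_S=\sum_{\{T_1,\dots,T_l\}}d_{T_1}\cdots d_{T_l},\qquad
d_T:=\sum_{V(\gamma)=T}\big(w_M(\gamma)-w_L(\gamma)\big),
\]
the first sum being over the partitions of $S$. Pairing $\gamma$ with $\gamma^{-1}$, we may replace $w_L$ by $\re w_L$ in $d_T$. Since $L\prec M$ implies $\re w_L(\gamma)\leq w_M(\gamma)$, we have $d_T\geq 0$. The last assertion is visible from the formula for $\beta_S$.
\end{proof}

\begin{lemma}
\label{lem:mono}
Let $X_s$, $0\leq s\leq 1$, be a $C^1$ path of Hermitian $n\times n$ matrices along which $\re w_{X_s}(\gamma)$ is nondecreasing for every cycle $\gamma$. Then $\tr f(X_0)\leq\tr f(X_1)$ for $f\in\F_n$.
\end{lemma}

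\begin{proof}
Differentiating \eqref{det} and pairing inverse cycles, we obtain
\[
\partial_sP_{X_s}=-\sum_\gamma\big(\partial_s\re w_{X_s}(\gamma)\big)P_{X_s,V(\gamma)}.
\]
Lemma \ref{lem:path} then gives the trace formula
\[
\tr f(X_1)-\tr f(X_0)=\sum_\gamma\int_0^1\big(\partial_s\re w_{X_s}(\gamma)\big)
\Big\langle f',\frac{P_{X_s,V(\gamma)}}{P_{X_s}}\Big\rangle\,ds.
\]
Every integrand is nonnegative by Lemma \ref{lem:minor}.
\end{proof}

Let $L^\circ$ have the same diagonal as $L$ and the off-diagonal entries $|L_{ij}|$. If $L\prec M$, then Lemma \ref{lem:mono} applies to the segment from $L^\circ$ to $M$, so
\begin{equation}
\label{circ}
\tr f(L^\circ)\leq\tr f(M),\qquad f\in\F_n.
\end{equation}
The inequality \eqref{circ} is also a consequence of \cite{MW}. Our first comparison involving phases is the following.

\begin{theorem}
\label{thm:flux}
Let $L\prec M$. Suppose that $L_{ij}=L^\circ_{ij}e^{\i\theta_{ij}}$ for a real antisymmetric matrix $(\theta_{ij})$ such that
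\[
\theta(\gamma):=\sum_{i\in V(\gamma)}\theta_{i,\gamma(i)}\in[-\pi,\pi]
\]
for every cycle $\gamma$. Then $\tr f(L)\leq\tr f(M)$ for $f\in\F_n$.
\end{theorem}

\begin{proof}
Let $X_s$ have the entries $L^\circ_{ij}e^{\i(1-s)\theta_{ij}}$. The diagonal is constant. For a cycle of length at least $2$, the function
\[
\re w_{X_s}(\gamma)=w_{L^\circ}(\gamma)\cos\big((1-s)\theta(\gamma)\big)
\]
is nondecreasing on $[0,1]$. Apply Lemma \ref{lem:mono} and \eqref{circ}.
\end{proof}

For general phases we turn to the spectral shift function
\[
\xi(t):=\#\{j:\mu_j>t\}-\#\{j:\lambda_j>t\}.
\]
It satisfies
\begin{equation}
\label{ssf}
\tr f(M)-\tr f(L)=\int_\R f'(t)\xi(t)\,dt,\qquad
\log\frac{P_L(z)}{P_M(z)}=\int_\R\frac{\xi(t)}{z-t}\,dt,
\end{equation}
for $f\in C^1(\R)$ and large $|z|$, respectively. We also put
\[
\pi_0:=1,\qquad \pi_j(z):=(z-\mu_1)\cdots(z-\mu_j).
\]

\begin{lemma}
\label{lem:signs}
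Let $L\prec M$.
\begin{enumerate}
\item[(i)] We have $P_L-P_M=\sum_{j=0}^{n-1}c_j\pi_j$ with all $c_j\geq 0$.
\item[(ii)] There are $r\in\{0,\dots,n-1\}$ and points $t_1,\dots,t_r$ between $\min\{\lambda_n,\mu_n\}$ and $\max\{\lambda_2,\mu_2\}$ such that
\begin{equation}
\label{signs}
\xi(t)\prod_{i=1}^r(t-t_i)\geq 0\quad\text{a.e.}
\end{equation}
One can take $r\leq n-2$ unless
\begin{equation}
\label{alt}
(-1)^{j-1}(\mu_j-\lambda_j)>0,\qquad j=1,\dots,n.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\nu_1\geq\nu_2\geq\cdots$ be the roots of $P_{M,S}$. By the min-max principle, $\nu_k\leq\mu_k$. For $j<k$,
\[
(z-\nu_k)\pi_j=\pi_{j+1}+(\mu_{j+1}-\nu_k)\pi_j,\qquad \mu_{j+1}-\nu_k\geq 0.
\]
By induction on $k$, the product $(z-\nu_1)\cdots(z-\nu_k)$ is a nonnegative combination of $\pi_0,\dots,\pi_k$. The claim now follows from \eqref{expand}.

(ii) We may assume that $P_L\neq P_M$. Let $l$ be the least index with $c_l>0$. By (i), $P_L/\pi_l$ is a polynomial that is positive on $[\mu_{l+1},\infty)$. Hence $\lambda_j=\mu_j$ for $j\leq l$, and $\lambda_{l+1}<\mu_{l+1}$. In other words, the first nonzero term of the sequence $\epsilon_j:=\operatorname{sign}(\mu_j-\lambda_j)$ is $+1$.

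Let $I_j$ be the open interval between $\lambda_j$ and $\mu_j$, so that $\xi=\sum_j\epsilon_j1_{I_j}$ a.e. If $j<k$ and $\epsilon_j\epsilon_k=-1$, then $I_k$ lies to the left of $I_j$, because $\lambda_k\leq\lambda_j$ and $\mu_k\leq\mu_j$. Delete the zeros from $(\epsilon_j)$ and split what remains into maximal runs of equal signs. Let their number be $r+1$. Take for $t_i$ the right endpoint of the first interval in the run number $i+1$. These points separate the intervals of consecutive runs, which proves \eqref{signs}, and they lie in the stated range. Finally, $r=n-1$ means that there are $n$ runs, and this is \eqref{alt}.
\end{proof}

\begin{theorem}
\label{thm:short}
Let $L\prec M$. Suppose that $w_L(\gamma)\geq 0$ for all cycles with $3\leq|V(\gamma)|\leq n-3$; this condition is void for $n\leq 5$. Then $\tr f(L)\leq\tr f(M)$ for $f\in\F_n$.
\end{theorem}

\begin{proof}
By \eqref{circ}, we may take $M=L^\circ$. For $n=2$ the two matrices then have the same spectrum, so let $n\geq 3$. The weights $w_L$ and $w_M$ agree on all cycles of length at most $n-3$. By Lemmas \ref{lem:expand} and \ref{lem:signs}(i),
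\begin{equation}
\label{quad}
\Delta:=P_L-P_M=c_0+c_1(z-\mu_1)+c_2(z-\mu_1)(z-\mu_2),\qquad c_0,c_1,c_2\geq 0.
\end{equation}
\smallskip

{\it Case 1:} \eqref{alt} fails.

By \eqref{quad}, $\log(P_L/P_M)=c_2z^{2-n}+O(z^{1-n})$ at infinity. Comparing with \eqref{ssf}, we get
\begin{equation}
\label{mom}
\int t^j\xi(t)\,dt=0\quad(0\leq j<n-3),\qquad\int t^{n-3}\xi(t)\,dt=c_2.
\end{equation}
Take $t_1,\dots,t_r$ as in \eqref{signs}, with $r\leq n-2$. Let $H$ interpolate $f'$ at these points, with $H=0$ if $r=0$. Since $f^{(r+1)}\geq 0$, the relations \eqref{HG}, \eqref{rem}, and \eqref{signs} give $\int(f'-H)\xi\geq 0$. By \eqref{mom}, $\int H\xi=0$ if $r<n-2$, and
\[
\int H\xi=c_2\,f'[t_1,\dots,t_r]\geq 0
\]
if $r=n-2$. Thus $\int f'\xi\geq 0$, as required.
\smallskip

{\it Case 2:} \eqref{alt} holds.

The eigenvalues are now arranged as
\[
\mu_1>\lambda_1\geq\lambda_2>\mu_2\geq\mu_3>\lambda_3\geq\cdots.
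\]
The intervals $I_j$ are disjoint, the polynomials $P_L$ and $P_M$ have no common root, and they have opposite signs on each $I_j$. Put
\[
P_s:=(1-s)P_M+sP_L=P_M+s\Delta.
\]
For $0<s<1$, this polynomial has opposite signs at the endpoints of each $I_j$. Hence it has $n$ simple roots $x_j=x_j(s)\in I_j$. They are smooth on $(0,1)$ and extend continuously to $[0,1]$, with $x_j(0)=\mu_j$. Write
\begin{equation}
\label{moving}
\Delta=\alpha_0(s)+\alpha_1(s)(z-x_1)+c_2(z-x_1)(z-x_2).
\end{equation}
We claim that $\alpha_0$ and $\alpha_1$ are nonnegative on $(0,1)$.

Since $\mu_2<x_1<\mu_1$, we have $\alpha_0=\Delta(x_1)=-P_M(x_1)/s>0$. Next,
\[
\alpha_1=\Delta[x_1,x_2]=c_1+c_2(x_1+x_2-\mu_1-\mu_2).
\]
Set $\rho(z):=\prod_{j\geq 3}(z-x_j)^{-1}$. From $x_j'=-\Delta(x_j)/\partial_zP_s(x_j)$ and the Leibniz rule for divided differences,
\[
x_1'+x_2'=-(\Delta\rho)[x_1,x_2]=-\alpha_0\,\rho[x_1,x_2]-\alpha_1\,\rho(x_2).
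\]
The function $\rho$ is positive and decreasing on $(x_3,\infty)$. Consequently,
\[
\alpha_1'=c_2(x_1'+x_2')\geq 0\quad\text{whenever}\quad\alpha_1\leq 0.
\]
As $\alpha_1(0)=c_1\geq 0$, the function $\alpha_1$ cannot become negative. This proves the claim.

Dividing \eqref{moving} by $P_s$ and applying Lemma \ref{lem:path}, we find
\begin{multline*}
\tr f(M)-\tr f(L)\\
=\int_0^1\Big(\alpha_0\,f'[x_1,\dots,x_n]+\alpha_1\,f'[x_2,\dots,x_n]+c_2\,f'[x_3,\dots,x_n]\Big)\,ds.
\end{multline*}
The integrand is nonnegative by \eqref{HG}.
\end{proof}

\begin{remark}
\label{rem:riesz}
Let $q\geq n-1$ and $a\in\R$. The first $n$ distributional derivatives of $(t-a)_+^q$ are nonnegative. Its mollifications therefore belong to $\F_n$, and they converge locally uniformly. Thus Theorems \ref{thm:flux} and \ref{thm:short} hold for $f(t)=(t-a)_+^q$. In this form they are diamagnetic inequalities for Riesz means of order $q\geq n-1$.
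\end{remark}

The last result of this section places no condition on the cycles.

\begin{theorem}
\label{thm:diag}
Let $L\prec M$ be positive semidefinite, and suppose that
\[
\max\{\lambda_2,\mu_2\}\leq 2\min_iL_{ii}.
\]
Then $\tr L^q\leq\tr M^q$ for every real $q\geq n-1$.
\end{theorem}

\begin{proof}
If $\min_iL_{ii}=0$, both matrices have rank at most one, and the claim follows from $\tr L\leq\tr M$. Otherwise, we rescale so that $\min_iL_{ii}=1$. Every entry of $L-I$ is then bounded in modulus by the corresponding entry of $M-I$. Multiplying out the traces and using \eqref{ssf}, we obtain
\begin{equation}
\label{shifted}
(k+1)\int(t-1)^k\xi(t)\,dt=\tr(M-I)^{k+1}-\tr(L-I)^{k+1}\geq 0,\qquad k\geq 0.
\end{equation}

By continuity, we may assume that $q$ is not an integer. Put $m:=\lfloor q\rfloor\geq n-1$. There is a constant $C_q>0$ such that
\[
t^{q-1}=C_q\int_0^\infty\frac{t^m}{t+s}\,s^{q-m-1}\,ds,\qquad t\geq 0.
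\]
The function $\xi$ is bounded and has compact support in $[0,\infty)$. So it suffices to prove that $\int g\xi\geq 0$ for
\[
g(t):=\frac{t^m}{t+s},\qquad s>0\ \text{ fixed}.
\]
This function vanishes to order $m$ at $0$, and $g^{(m)}(t)=m!\,s^m(t+s)^{-m-1}$ is positive and decreasing on $[0,\infty)$.

The points $t_1,\dots,t_r$ of Lemma \ref{lem:signs} lie in $[0,2]$, and $r\leq m$. Put $t_i:=0$ for $r<i\leq m$, and let $H$ be the polynomial of degree less than $m$ interpolating $g$ at $t_1,\dots,t_m$. By \eqref{HG}, \eqref{rem}, and \eqref{signs}, we have $\int(g-H)\xi\geq 0$. In view of \eqref{shifted}, it remains to show that
\begin{equation}
\label{taylor}
H^{(k)}(1)\geq 0,\qquad 0\leq k<m.
\end{equation}

Fix $k$ and put $l:=m-k$. By Rolle's theorem, $g^{(k)}-H^{(k)}$ has $l$ zeros $y_1,\dots,y_l$ in $[0,2]$, counted with multiplicity. As $\deg H^{(k)}<l$, formula \eqref{rem} gives
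\[
g^{(k)}(1)-H^{(k)}(1)=g^{(k)}[y_1,\dots,y_l,1]\prod_{i=1}^l(1-y_i).
\]
The product has modulus at most $1$. Since $g^{(m)}$ is positive and decreasing, \eqref{HG} shows that
\[
0\leq g^{(k)}[y_1,\dots,y_l,1]\leq g^{(k)}[\underbrace{0,\dots,0}_{l},1]=g^{(k)}(1).
\]
The last equality holds because $g^{(k)}$ vanishes to order $l$ at $0$. This proves \eqref{taylor}.
\end{proof}

\section{Proof of Theorems \ref{thm:five}, \ref{thm:all}, and \ref{thm:sphere}}
\label{sec3}

One example proves the necessity of \eqref{range} in all three theorems. It is a cyclic example of the kind used in \cite{Simon,DLQ}. We give the computation because we need it with small phases, and for \eqref{sph} as well as \eqref{min}.

\begin{lemma}
\label{lem:example}
If $p$ does not satisfy \eqref{range}, there is a dominated pair with properties {\rm (i)} and {\rm (ii)} of Theorem \ref{thm:all} that violates both \eqref{min} and \eqref{sph}.
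\end{lemma}

Before the proof, we record a formula for spherical averages. Under $\sigma$, the vector $(|u_1|^2,\dots,|u_n|^2)$ is uniformly distributed on the simplex. Diagonalizing a Hermitian matrix $X$ and using \eqref{HG}, we get
\begin{equation}
\label{avg}
\int f(u^*Xu)\,d\sigma(u)=(n-1)!\,\Big\langle h,\frac1{P_X}\Big\rangle,\qquad\text{where } h^{(n-1)}=f.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:example}]
Put $q:=p/2$ and $k:=\lfloor q\rfloor+2$. Then $2\leq k\leq n$ and $k-2<q<k-1$. Let $U$ be the cyclic shift on $\C^k$, and set
\[
A_\theta:=\big(I_k+\tfrac13e^{\i\theta}U\big)\oplus I_{n-k},\qquad 0\leq\theta\leq\theta_0:=\frac{\pi}{2n},
\]
with zero columns appended if $N>n$. The pair $A:=A_{\theta_0}$, $B:=A_0$ is dominated and has property (i). All singular values lie in $[\frac23,\frac43]$ and all rows have length at least $1$, so it also has property (ii).

The eigenvalues of the first block of $A_\theta A_\theta^*$ are $\frac{10}{9}+\frac23\cos(\theta+2\pi j/k)$, $j=1,\dots,k$. With $T_k$ the Chebyshev polynomial, we have
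\[
\prod_{j=1}^k\big(2y-2\cos(\theta+2\pi j/k)\big)=2T_k(y)-2\cos k\theta.
\]
Hence the characteristic polynomial of this block is
\[
Q_\theta=Q_0+c(\theta),\qquad c(\theta):=2\cdot3^{-k}(1-\cos k\theta).
\]
Note that $c'>0$ on $(0,\theta_0]$.

Choose $f\in C^\infty(\R)$ with $f(t)=t^q$ on $[\frac14,2]$. This interval contains all the eigenvalues, and $f^{(k)}<0$ on it. By Lemma \ref{lem:path} and \eqref{HG},
\[
\|B\|_p^p-\|A\|_p^p=\int_0^{\theta_0}c'(\theta)\Big\langle f',\frac1{Q_\theta}\Big\rangle\,d\theta<0.
\]
By \eqref{avg}, the right side of \eqref{sph} minus its left side equals
\[
(n-1)!\,c(\theta_0)\Big\langle h,\frac{1}{(z-1)^{n-k}Q_0Q_{\theta_0}}\Big\rangle.
\]
The denominator has degree $n+k$, and $h^{(n+k-1)}=f^{(k)}$. By \eqref{HG}, this number is negative too.
\end{proof}

For sufficiency, let $(A,B)$ be a dominated pair and put
\[
L:=AA^*,\qquad M:=BB^*,\qquad q:=p/2.
\]
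These matrices are positive semidefinite, and $|L_{ij}|\leq M_{ij}$ for all $i,j$. In particular, $L\prec M$. The inequality \eqref{min} says that $\tr L^q\leq\tr M^q$. For integer $q$ it holds term by term, so in the next two proofs we may assume that $q\geq n-1$.

\begin{proof}[Proof of Theorem \ref{thm:five}]
Sufficiency follows from Theorem \ref{thm:short} and Remark \ref{rem:riesz}. Necessity follows from Lemma \ref{lem:example}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Under (i), each product $a_{il}\overline{a_{jl}}$ lies in the closed sector $\{|\arg z|\leq\pi/n\}$, which is a convex cone. So does their sum $L_{ij}$. We can thus choose antisymmetric phases with $|\theta_{ij}|\leq\pi/n$. A cycle has length at most $n$, and Theorem \ref{thm:flux} and Remark \ref{rem:riesz} give \eqref{min}.

Condition (ii) is the hypothesis of Theorem \ref{thm:diag} for $L$ and $M$. The final assertion is Lemma \ref{lem:example}.
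\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Necessity follows from Lemma \ref{lem:example}. For sufficiency, divide \eqref{expand} by $P_MP_L$ and apply \eqref{avg}. For $f\in C^\infty(\R)$, this gives
\[
\int\big(f(u^*Mu)-f(u^*Lu)\big)\,d\sigma(u)
=(n-1)!\sum_{S\neq\emptyset}\beta_S\Big\langle h,\frac{P_{M,S}}{P_MP_L}\Big\rangle.
\]
If $f\in\F_n$, then $h^{(|S|+n-1)}=f^{(|S|)}\geq 0$, and every term is nonnegative by Lemma \ref{lem:minor} with $R=P_L$. Since $u^*Lu=\|A^*u\|^2$ and $u^*Mu=\|B^*u\|^2$, approximating $t_+^q$ as in Remark \ref{rem:riesz} yields \eqref{sph} for $q\geq n-1$.

If $q$ is an integer, expand $(u^*Lu)^q$ in the entries of $L$. The integral of a monomial in $u_1,\overline{u_1},\dots,u_n,\overline{u_n}$ vanishes unless the monomial is a product of factors $|u_j|^2$, in which case it is positive. Hence \eqref{sph} holds term by term.
\end{proof}

\end{document}
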